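\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Polaron dispersion in the Yang-Gaudin Bose gas at arbitrary interaction and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an explicit, convergent representation of the polaron dispersion in the Yang-Gaudin Bose gas for every repulsion and every momentum. It is a power series in the Jacobi elliptic sine of the momentum, with closed-form coefficients and an explicit geometric bound on the remainder. It rests on an exact determination of the singularities of the dispersion nearest to the real momentum axis. Their real part is one half of the Fermi rapidity, their imaginary part is a single integral over the ground-state rapidity distribution, and the group velocity at them equals the sound velocity. This also settles the convergence of the series in the ordinary sine that was proposed for strong interaction. We find its exact radius of convergence and the large-order behavior of its coefficients at any interaction. The series converges at all momenta if and only if the Lieb parameter $\gamma$ is at least a critical value $\gamma_c$, where $7.18<\gamma_c<7.97$. At strong interaction we calculate the leading term of every coefficient and prove the conjectured decay $\gamma^{-j}$ of the $j$th one, which improves to $\gamma^{-j-1}$ for even $j$.
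\end{abstract}
\maketitle

\section{Introduction}

A particle that moves through a quantum medium drags along a deformation of that medium. The dressed object is called a polaron \cite{LandauPekar}. At small momenta it is described by an effective mass. At larger momenta one needs the whole dispersion relation, which is seldom known outside perturbation theory.

One dimension offers models in which this question can be posed exactly. One of them is the Yang-Gaudin gas of bosons with two internal states and a state-independent contact repulsion \cite{Yang,Gaudin,Li}. Its polarized ground state is that of the Lieb-Liniger model \cite{LL}. Reversing the isospin of one boson creates a magnon, or polaron. The dispersion $\E(p)$ of this excitation forms the lower edge of the spectrum and controls the threshold singularities of the response functions \cite{MF,ZCG,KG}. The Bethe ansatz gives $\E(p)$ only parametrically, through the solutions of two integral equations.

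Explicit results exist at small momenta and in the two limits of the interaction parameter $\gamma$. The effective mass was calculated at weak and strong interaction in Ref.~\cite{Fuchs}. Ristivojevic later expressed the quadratic and quartic terms of $\E(p)$ at any $\gamma$ through the moments of the ground-state rapidity distribution \cite{Rmass,Rmethod}. His recent review \cite{Rreview} notes that the moments also fix the higher terms. For unrestricted momenta there are numerical studies \cite{Li,ZCG,RK}, the leading strong-coupling result \cite{MF}, and the expansions of Ref.~\cite{Rdisp}, which is the work closest to ours. There the first correction to the dark-soliton dispersion was found at $\gamma\ll1$, and for $\gamma\gg1$ the ansatz
\begin{align}\label{sine}
\E(p)=\frac{n^2}{2}\sum_{j=1}^{\infty}C_j(\gamma)\sin^{2j}\left(\frac{p}{2n}\right)
\end{align}
was proposed. Here $n$ is the density, and we set $\hbar=m=1$ throughout. The coefficients $C_1,C_2,C_3$ were calculated to order $\gamma^{-3}$. It was conjectured that $C_j=O(\gamma^{-j})$, and the series was expected to converge slowly at $\gamma\ll1$. To our knowledge, it has remained open whether and where the series (\ref{sine}) converges, and no explicit convergent expression has been given for all $\gamma$ and $p$.

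In this paper we solve both problems by continuing $\E(p)$ to complex momenta. We show that for every $\gamma>0$ the singularities nearest to the real axis are at
\begin{align}\label{kappa}
p=\pm\frac Q2\pm i\kappa \pmod{2\pi n},\qquad
\kappa=\frac12\int_{-Q}^{Q}dk\,\rho(k)\ln\left[1+\frac{c^2}{(Q-k)^2}\right],
\end{align}
where $c=\gamma n$, $\rho$ is the rapidity distribution, and $Q$ is the Fermi rapidity. The series (\ref{sine}) converges at a real momentum $p$ if and only if
\begin{align}\label{R}
\sin^2\left(\frac p{2n}\right)\le R,\qquad R=\sin^2\left(\frac{Q}{4n}\right)+\sinh^2\left(\frac{\kappa}{2n}\right).
\end{align}
It therefore covers all momenta only above a critical interaction, and below it the series diverges around $p=\pi n$. The restriction disappears if the sine is replaced by the Jacobi function $\sn$ with the nome $e^{-2\kappa/n}$. The resulting series, Eq.~(\ref{elliptic}), converges geometrically for all $\gamma$ and $p$, and it turns into Eq.~(\ref{sine}) as $\gamma\to\infty$.

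Section~\ref{sec:model} introduces the model and two properties of its integral equations. In Sec.~\ref{sec:complex} we find the analytic structure of the dispersion. Section~\ref{sec:sine} treats the sine series at any interaction and Sec.~\ref{sec:strong} its coefficients at strong interaction. The elliptic series is derived in Sec.~\ref{sec:elliptic}, and the results are discussed in Sec.~\ref{sec:disc}. Two appendices contain the proof of a positivity property and the bounds on the critical interaction.

\section{Yang-Gaudin model for the Bose gas}\label{sec:model}

We consider the Hamiltonian
\begin{align}
H=-\frac12\sum_{j}\frac{\partial^2}{\partial x_j^2}+c\sum_{j<l}\delta(x_j-x_l),\qquad c>0,
\end{align}
for isospin-$\frac12$ bosons with one reversed isospin, in the thermodynamic limit.

\subsection{Parametric form of the dispersion}

Let $\theta(k)=2\arctan(k/c)$ and $\Kc(k)=\theta'(k)/2\pi=c/\pi(c^2+k^2)$. We denote by $\hat\Kc$ the integral operator with the kernel $\Kc(k-q)$ on $[-Q,Q]$. The even function $\rho$ and the odd function $\sigma$ are defined by
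\begin{align}\label{inteq}
\rho-\hat\Kc\rho=\frac1{2\pi},\qquad \sigma-\hat\Kc\sigma=k,
\end{align}
and the density is $n=\int dk\,\rho(k)$. Integrals over $k$ without limits run over $[-Q,Q]$. The momentum and energy of the polaron with the spin rapidity $\eta$ are \cite{ZCG,Rmass,Rdisp}
\begin{align}\label{param}
p(\eta)=\int dk\,\rho(k)\Lambda(\eta-k),\qquad
\E(\eta)=\frac1{2\pi}\int dk\,\sigma(k)\Lambda(\eta-k),
\end{align}
where
\begin{align}\label{Lambda}
\Lambda(x)=\pi-\theta(2x)=-i\ln\frac{x+ic/2}{x-ic/2}.
\end{align}
We take Eqs.~(\ref{param}) as the definition of the dispersion. As $\eta$ decreases from $+\infty$ to $-\infty$, the momentum increases from $0$ to $2\pi n$. Parity gives $p(-\eta)=2\pi n-p(\eta)$ and $\E(-\eta)=\E(\eta)$, so $\E(p)$ extends to an even function with the period $2\pi n$.

The operator $\hat\Kc$ has a positive kernel, and its norm on continuous functions is $(2/\pi)\arctan(Q/c)<1$. Hence $(1-\hat\Kc)^{-1}=1+\hat G$ with a positive kernel $G(k,q)$, and in particular $\rho>1/2\pi$. By Eqs.~(\ref{inteq}), $\rho$ and $\sigma$ are analytic in $k$ near $[-Q,Q]$ and smooth in $Q$. We write $\rho_Q=\rho(Q)$. The sound velocity is $v=\sigma(Q)/2\pi\rho_Q$ \cite{KBI}.

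\subsection{Two properties of the integral equations}

The combination $g(k)=2\pi v\rho(k)-\sigma(k)$ obeys
\begin{align}\label{geq}
g-\hat\Kc g=v-k,\qquad g(Q)=0,\qquad g(-Q)=4\pi v\rho_Q .
\end{align}
The first property, proved in Appendix~\ref{app:pos}, is
\begin{align}\label{gpos}
g(k)>0\quad\text{for}\quad -Q\le k<Q .
\end{align}
It implies $v>0$ and $Q-v=(\hat\Kc g)(Q)>0$. Together with $\rho>1/2\pi$ this gives
\begin{align}\label{vQn}
0<v<Q<\pi n .
\end{align}

The second property concerns the dependence on $Q$ at fixed $c$. As in Refs.~\cite{MP,Rmethod}, we differentiate the integral equations and integrate by parts. This yields
\begin{align}
(\partial_k+\partial_Q)\rho=2\rho_Q\,G(k,-Q),\qquad
g'(k)=-2\pi\rho(k)+g(-Q)\,G(k,-Q),
\end{align}
and thus $v(\partial_k+\partial_Q)\rho=\rho+g'/2\pi$. Consider $I=\int_0^{2Q}dy\,\rho(Q-y)h(y)$, where $h$ is independent of $Q$ and is smooth apart from a possible logarithm at $y=0$. We differentiate $I$ and integrate the term with $g'$ by parts. The boundary term at $k=Q$ vanishes because $g(Q)=0$, and the one at $k=-Q$ cancels the contribution $2\rho_Qh(2Q)$ of the upper limit. We obtain
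\begin{align}\label{dI}
v\frac{dI}{dQ}=I+\frac1{2\pi}\int dk\,g(k)h'(Q-k).
\end{align}
For $h=1$ this is $dn/dQ=n/v$, so that $\gamma\,d/d\gamma=-v\,d/dQ$. For $h(y)=\frac12\ln(1+c^2/y^2)$ we have $I=\kappa$. The ratios $Q/n$ and $\kappa/n$ depend only on $\gamma$, and we find
\begin{subequations}\label{mono}
\begin{align}
\gamma\frac{d}{d\gamma}\frac{Q}{2n}&=\frac{Q-v}{2n}>0,\\
\gamma\frac{d}{d\gamma}\frac{\kappa}{n}&=\frac1{2\pi n}\int dk\,\frac{c^2g(k)}{(Q-k)[(Q-k)^2+c^2]}>0 .
\end{align}
\end{subequations}

\section{Polaron spectrum at complex momenta}\label{sec:complex}

\subsection{Domain of analyticity}

The functions (\ref{param}) can be continued to complex $\eta$ outside the slit $\mathcal S=[-Q,Q]+ic/2$ and its mirror image. A circuit around a slit changes $p$ by $\pm2\pi n$. It does not change $\E$, because $\int dk\,\sigma=0$. Therefore $\E$ and
\begin{align}
W(\eta)=e^{ip(\eta)/n}
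\end{align}
are single valued and analytic outside the slits, including at $\eta=\infty$, where $W=1$. They are continuous up to the banks and tips of the slits. Since $\im\Lambda<0$ in the upper half-plane, $|W|>1$ there, while $|W|=1$ on the real axis.

Let us find the image of $\mathcal S$. With $\eta=z+ic/2$ and principal branches of the logarithms, the momentum is
\begin{align}\label{Phi}
\Phi(z)\equiv p(z+ic/2)=-i\int dk\,\rho(k)\left[\ln(z-k+ic)-\ln(z-k)\right].
\end{align}
For real $x$ we have $\im\Phi(x\pm i0)=-u(x)$, where
\begin{align}
u(x)=\frac12\int dk\,\rho(k)\ln\left[1+\frac{c^2}{(x-k)^2}\right]
\end{align}
is positive and even, and $u(Q)=\kappa$. For $|x|\le Q$ the real part on the upper bank is
\[
\re\Phi(x+i0)=\pi\int_0^xdk\,\rho(k)-\frac12\int dk\,\rho(k)\theta(x-k).
\]
By the first of Eqs.~(\ref{inteq}), integrated from $0$ to $x$, this equals $x/2$. Thus
\begin{subequations}\label{banks}
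\begin{align}
\Phi(x+i0)&=\frac x2-iu(x),\label{upper}\\
\Phi(x-i0)&=\frac x2+2\pi\int_x^Qdk\,\rho(k)-iu(x).\label{lower}
\end{align}
\end{subequations}
In particular, the right tip of the slit is mapped to
\begin{align}
p_*=\frac Q2-i\kappa .
\end{align}

Now go around $\mathcal S$ clockwise. On the upper bank $\re p$ increases from $-Q/2$ to $Q/2$. On the lower bank it continues to increase, up to $2\pi n-Q/2$, because $2\pi\rho>1$. Hence $W$ traverses once, counterclockwise and with strictly increasing argument, a simple closed curve $\Gamma$ outside the unit circle. Along the real axis, run from left to right, $W$ traverses the unit circle once clockwise. By the argument principle, $W$ takes in the slit upper half-plane every value between the two curves exactly once, and no other value. The lower half-plane follows from $W(\bar\eta)=1/\overline{W(\eta)}$.

The map $\eta\mapsto W$ is therefore conformal, and it is a homeomorphism up to the boundary when the two banks are distinguished. Inverting it, we conclude that $\E(p)$ is analytic in
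\begin{align}\label{Omega}
\Omega=\{p:\ |\im p|<U(\re p)\}.
\end{align}
Here $U$ is the continuous, even, $2\pi n$-periodic function defined by $U(\re\Phi(x\pm i0))=u(x)$ for $|x|\le Q$.

The dispersion obeys a simple bound in $\Omega$. From Eqs.~(\ref{param}),
\begin{align}\label{vpE}
vp\mp\E=\frac1{2\pi}\int dk\,g(\pm k)\Lambda(\eta-k).
\end{align}
By Eq.~(\ref{gpos}), the imaginary parts of both combinations have the same sign as $\im p$. Therefore
\begin{align}\label{ImE}
|\im\E(p)|\le v\,|\im p|,\qquad p\in\Omega .
\end{align}
For real $\eta$ we have $\Lambda'<0$, and Eq.~(\ref{vpE}) also shows that the polaron is always subsonic, $|d\E/dp|<v$.

\subsection{Nearest points of the boundary}

To see which points of $\partial\Omega$ limit the various series, consider
\begin{align}
F(z)=\Phi(z)\left[\Phi(z)-z\right],\qquad \im z\ge0 .
\end{align}
It is analytic in the open half-plane and continuous in the closed one. Since $\Phi=cn/z+O(z^{-2})$, we have $F=-cn+O(1/z)$ at infinity. By Eq.~(\ref{upper}), $F$ is real on $[-Q,Q]$, where it equals $-x^2/4-u(x)^2$.

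For $x>Q$, the function $\re\Phi(x)=\int dk\,\rho(k)\arctan[c/(x-k)]$ decreases from its value $Q/2$ at $x=Q$. Hence
\begin{align}
\im F(x)=u(x)\left[x-2\re\Phi(x)\right]>0,\qquad x>Q .
\end{align}
Moreover $\Phi(-x)=-\overline{\Phi(x)}$, so $\im F$ is odd. Cauchy's formula, $F(z)+cn=\pi^{-1}\int_{-\infty}^{\infty}dt\,\im F(t)/(t-z)$, then gives for $|x|<Q$
\begin{align}\label{key}
\frac{x^2}{4}+u(x)^2=cn-\frac2\pi\int_Q^\infty dt\,\frac{t\,\im F(t)}{t^2-x^2}.
\end{align}
The right-hand side is smaller than $cn$ and strictly decreasing in $|x|$. It follows that
\begin{align}\label{ineq}
u(x)^2-\kappa^2>\frac{Q^2-x^2}{4}\quad(|x|<Q),\qquad |p_*|<n\sqrt\gamma .
\end{align}

We call the points (\ref{kappa}) the tips of $\partial\Omega$. The inequality (\ref{ineq}) has three consequences.

(i) We have $U\ge\kappa$, with equality only at the tips. Thus $\Omega$ contains the strip $|\im p|<\kappa$.

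(ii) We have $|p|\ge|p_*|$ on $\partial\Omega$. For $|\re p|<Q/2$ this is Eq.~(\ref{ineq}), and for $|\re p|\ge Q/2$ it follows from (i). Thus $\Omega$ contains the disk $|p|<|p_*|$.

(iii) The variable $s=\sin^2(p/2n)$ satisfies $|s|\ge R$ on $\partial\Omega$, with equality only at the tips. To see this, write
\begin{align}\label{mods}
|s|=\sin^2a+\sinh^2b,\qquad a=\frac{|\re p|}{2n},\quad b=\frac{|\im p|}{2n},
\end{align}
and denote by $a_*,b_*$ the values at $p_*$. On the image of the lower bank, away from the tips, $a_*<a<\pi-a_*$ and $b>b_*$, so $|s|>R$. On the image of the upper bank, $a<a_*$, $b>b_*$, and Eq.~(\ref{ineq}) gives
\begin{align}
\sinh^2b-\sinh^2b_*\ge b^2-b_*^2>a_*^2-a^2\ge\sin^2a_*-\sin^2a .
\end{align}
Since $|s|$ grows with $b$, every $p$ with $|s|\le R$ other than a tip lies in $\Omega$.

\subsection{Nature of the singularity}

It remains to show that the tips are singular. Let $t=\eta-Q-ic/2$, with $|\arg t|\le\pi$. For $f$ analytic near $[-Q,Q]$, the integral $\int dk\,f(k)/(Q+t-k)$ equals $-f(Q+t)\ln t$ plus a function analytic at $t=0$. Differentiating Eqs.~(\ref{param}) and (\ref{vpE}) with respect to $\eta$, we get
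\begin{align}\label{local}
p'=-i\rho(Q+t)\ln t+\text{analytic},\qquad
\E'-vp'=\frac{i}{2\pi}g(Q+t)\ln t+\text{analytic}.
\end{align}
Since $g(Q)=0$, the second expression has a finite limit at $t=0$,
\begin{align}\label{B}
B=\frac1{2\pi i}\int dk\,g(k)\left[\frac1{Q-k}-\frac1{Q-k+ic}\right]=n\gamma\frac{d\zeta}{d\gamma},
\qquad \zeta(\gamma)=\frac{p_*}{n}.
\end{align}
The last equality follows by comparing the real and imaginary parts with Eqs.~(\ref{mono}), using $(\hat\Kc g)(Q)=Q-v$. In particular $\re B=(Q-v)/2>0$, so $B\neq0$.

Equations (\ref{local}) give
\begin{align}\label{dp}
p-p_*=-i\rho_Q\,t\ln t+O(t),\qquad p''=-\frac{i\rho_Q}{t}+O(\ln t),\qquad \frac{d\E}{dp}=v+\frac{B+O(t\ln t)}{p'} .
\end{align}
Thus the group velocity tends to $v$ as $p\to p_*$. One more derivative yields $d^2\E/dp^2=-Bp''/p'^3+O(1)$. Let $\ell=\ln(n/|p-p_*|)$, so that $\ln t=-\ell+O(\ln\ell)$. Then, uniformly as $p\to p_*$ in $\Omega$,
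\begin{align}\label{sing}
\frac{d^2\E}{dp^2}=-\frac{iB}{\rho_Q}\,\frac{1+O(\ln\ell/\ell)}{(p-p_*)\,\ell^2}.
\end{align}
This is unbounded, so $p_*$ is a singular point. The other tips are singular by reality, parity, and periodicity.

By (i) and (ii), the largest strip of analyticity of $\E(p)$ is $|\im p|<\kappa$, and the radius of convergence of its Maclaurin series is exactly
\begin{align}\label{Macl}
|p_*|=\sqrt{Q^2/4+\kappa^2}.
\end{align}

\section{Sine series at arbitrary interaction}\label{sec:sine}

\subsection{Coefficients}

Being even and periodic, $\E(p)$ is an analytic function of $s$ on the image of $\Omega$, and Eq.~(\ref{sine}) is its Taylor series at $s=0$. To find the coefficients we put $\eta=(c/2)\cot\varphi$. For small $\varphi$, expanding Eq.~(\ref{Lambda}) in $k$ gives
\begin{align}
\Lambda(\eta-k)=2\varphi+2\sum_{r=1}^\infty\frac1r\left(\frac{2k\sin\varphi}{c}\right)^r\sin r\varphi .
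\end{align}
The momentum then involves the moments $e_{2l}(\gamma)=n^{-2l-1}\int dk\,k^{2l}\rho(k)$. For the energy we use the identity of Ref.~\cite{Rmethod},
\begin{align}
\int dk\,k^{2l-1}\sigma(k)=\frac{\pi}{l}\,n^{2l+1}\left(2l\,e_{2l}-\gamma e_{2l}'\right),
\end{align}
where the prime on $e_{2l}$ denotes $d/d\gamma$. We obtain $p/2n=X(\varphi)$ and $2\E/n^2=Y(\varphi)$ with
\begin{subequations}\label{XY}
\begin{align}
X(\varphi)&=\varphi+\sum_{l=1}^\infty\frac{e_{2l}}{2l}\left(\frac{2\sin\varphi}{\gamma}\right)^{2l}\sin2l\varphi,\\
Y(\varphi)&=2\sum_{l=1}^\infty\frac{2l\,e_{2l}-\gamma e'_{2l}}{l(2l-1)}\left(\frac{2\sin\varphi}{\gamma}\right)^{2l-1}\sin(2l-1)\varphi .
\end{align}
\end{subequations}
Cauchy's formula reads $C_j=(2\pi ij)^{-1}\oint s^{-j}dY$. A loop around $\varphi=0$ encircles $s=0$ twice, so
\begin{align}\label{Cj}
C_j=\frac1{2j}\Res_{\varphi=0}\frac{Y'(\varphi)}{\sin^{2j}X(\varphi)} .
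\end{align}
The $l$th terms of the sums (\ref{XY}) are $O(\varphi^{2l+1})$ and $O(\varphi^{2l})$, respectively. Hence $C_j$ is a polynomial in $1/\gamma$, the moments $e_2,\dots,e_{2j}$, and their first derivatives. For example,
\begin{align}\label{C12}
C_1=\frac{4(2e_2-\gamma e_2')}{\gamma},\qquad
C_2=\frac{8(4e_4-\gamma e_4')-32e_2(2e_2-\gamma e_2')}{\gamma^3}.
\end{align}
These two carry the same information as the quadratic and quartic terms found in Refs.~\cite{Rmass,Rmethod}.

\subsection{Radius of convergence and large orders}

By (iii), $\E$ is analytic for $|s|<R$. By Eq.~(\ref{sing}) it is singular at $s_*=\sin^2(\zeta/2)$ and at $\bar s_*$, which are distinct since $0<Q/2n<\pi/2$ and $\kappa>0$. The radius of convergence of the series (\ref{sine}) is therefore $|s_*|=R$.

The inequality (\ref{ImE}) bounds all the coefficients. If $f(\tau)=\sum_jf_j\tau^j$ has real coefficients and $|\im f|\le M$ for $|\tau|<r$, then $f_jr_1^j=\pi^{-1}\int_0^{2\pi}d\alpha\,\im f(r_1e^{i\alpha})\sin j\alpha$ for every $r_1<r$ and $j\ge1$. Hence
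\begin{align}\label{Cara}
|f_j|\le\frac{4M}{\pi r^j}.
\end{align}
Estimates of this kind were used for relativistic dispersion relations in Ref.~\cite{Heller}. For $|s|<R$, Eq.~(\ref{mods}) gives $|\im p|<2n\arsinh\sqrt R$, and thus
\begin{align}\label{Cbound}
|C_j|\le\frac{16v}{\pi n}\,\frac{\arsinh\sqrt R}{R^j}<\frac{16\arsinh\sqrt R}{R^j}.
\end{align}

For the behavior at large $j$ we use the transfer theorem of Flajolet and Odlyzko \cite{FO}, in the form given in Secs.~VI.2--VI.5 of Ref.~\cite{FS}. Let $f(s)$ be analytic in a disk of radius larger than $R$, apart from finitely many sectors $|\arg(s/s_a-1)|\le\alpha<\pi/2$ with $|s_a|=R$. Suppose that in this domain, as $s\to s_a$,
\[
f(s)=\frac{A_a[1+O(|\lambda_a|^{-1/2})]}{(1-s/s_a)\,\lambda_a^{2}},\qquad \lambda_a=\ln\frac1{1-s/s_a}.
\]
Then the coefficient of $s^j$ in $f$ is $(\ln j)^{-2}[\sum_aA_as_a^{-j}+o(R^{-j})]$.

We apply the theorem to $d^2\E/ds^2$. On both banks $t=-|t|$, and Eq.~(\ref{dp}) shows that both arcs of $\partial\Omega$ leave $p_*$ vertically, away from the real axis. In this direction $|s|$ has a positive derivative, by Eq.~(\ref{mods}). The images of the two arcs therefore leave the circle $|s|=R$ transversally and lie, near $s_*$, in a sector of the required form. By (iii) the rest of the boundary is strictly outside the circle, so the condition on the domain holds. Equation (\ref{sing}) gives the local form with $A_*=iB/[\rho_Qs_*(ds/dp)_*]$. Adding the complex conjugate contribution and using $s/(ds/dp)=n\tan(p/2n)$, we find
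\begin{align}\label{large}
C_j=-\frac{4\gamma}{\rho_Q\,j^2\ln^2j}\left\{\im\left[\frac{d\zeta}{d\gamma}\,\frac{\tan(\zeta/2)}{\sin^{2j}(\zeta/2)}\right]+o(R^{-j})\right\},\qquad j\to\infty,
\end{align}
for every fixed $\gamma>0$. Both the position and the amplitude of the singularity are thus given by the single function $\zeta(\gamma)$, up to the factor $\rho_Q$.

Equation (\ref{large}) shows that the series converges absolutely also at $|s|=R$. If $R\le1$, its sum at $s=R$ equals the dispersion by Abel's theorem. This completes the proof of the criterion (\ref{R}).

\subsection{Critical interaction}

By Eqs.~(\ref{mono}) and (\ref{vQn}), $R(\gamma)$ is continuous and strictly increasing. Its limits follow from the results above. For $\gamma\to\infty$ the distribution $\rho$ becomes flat, so $Q/n\to\pi$ and $\kappa/n=\ln(e\gamma/2\pi)+o(1)$. For $\gamma\to0$ one has $Q\simeq2n\sqrt\gamma$ \cite{LL,Popov}, and then $|p_*|<n\sqrt\gamma$ forces $p_*\simeq n\sqrt\gamma$. Therefore
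\begin{align}\label{Rlim}
R\simeq\frac\gamma4\quad(\gamma\to0),\qquad R\simeq\frac{e\gamma}{8\pi}\quad(\gamma\to\infty).
\end{align}

The equation $R=1$, which can be written as
\begin{align}
\cosh\frac{\kappa}{n}-\cos\frac{Q}{2n}=2,
\end{align}
thus has a unique solution $\gamma_c$. In Appendix~\ref{app:gc} we show that
\begin{align}\label{gc}
7.18<\gamma_c<7.97 .
\end{align}
For $\gamma\ge\gamma_c$ the series (\ref{sine}) converges absolutely and uniformly to the exact dispersion at all real momenta. For $\gamma<\gamma_c$ it diverges when $p_0<p<2\pi n-p_0$, where $p_0=2n\arcsin\sqrt R$. At weak interaction $p_0\simeq n\sqrt\gamma$, so the series fails in almost the whole period.

\section{Sine series at strong interaction}\label{sec:strong}

We now calculate the leading term of $C_j$ at $\gamma\to\infty$ for any fixed $j$. The function $s=-(W-1)^2/4W$ vanishes only at $\eta=\infty$. A large counterclockwise circle in the $\eta$ plane encircles $s=0$ twice clockwise. We contract it onto the two slits, which contribute equally because $s$ and $\E$ are even in $\eta$. This gives the exact expression
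\begin{align}\label{contour}
C_j=-\frac1{\pi i\,j\,n^2}\oint_{\mathcal S}\frac{d\E}{s^j},
\end{align}
where the contour runs counterclockwise around the upper slit only.

Put $\eta=ic/2+Qz$ with $|z|=2$, and let $\epsilon=Q/ic$. On the Fermi sea, $Q\Kc$ is constant up to $O(\epsilon^3)$. Equations (\ref{inteq}) then give $\rho/n=[1+O(\epsilon^3)]/2Q$, $\sigma=k+O(Q\epsilon^3)$, and $Q=\pi n[1+O(\epsilon)]$. Introduce
\begin{align}
L(z)=\frac12\int_{-1}^1dx\,\ln(z-x)=\ln z-\sum_{l=1}^\infty\frac{z^{-2l}}{2l(2l+1)} .
\end{align}
Uniformly on the contour, Eqs.~(\ref{param}) yield
\begin{align}
\frac1W=\epsilon\,e^{L}\left[1-\epsilon z+O(\epsilon^2)\right],\qquad
d\E=\frac{iQ^2}{\pi}\left[zL'-1+O(\epsilon^2)\right]dz .
\end{align}
Since $s^{-j}=(-4/W)^j(1-1/W)^{-2j}$, we obtain
\begin{align}\label{Cint}
C_j=-\frac{Q^2(-4\epsilon)^j}{\pi^2n^2j}\left\{\oint dz\,(zL'-1)e^{jL}\left[1+j\epsilon\left(2e^L-z\right)\right]+O(\epsilon^2)\right\}.
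\end{align}
Partial integration gives $\oint dz\,z^m(zL'-1)e^{jL}=-[1+(m+1)/j]\oint dz\,z^me^{jL}$. Let the rational number $r_j$ be the coefficient of $x^{\lfloor j/2\rfloor+1}$ in
\begin{align}
\exp\left[-j\sum_{l=1}^\infty\frac{x^l}{2l(2l+1)}\right].
\end{align}
For odd $j$ we have $\oint dz\,e^{jL}=2\pi ir_j$. For even $j$ this integral vanishes by parity, while $\oint dz\,ze^{jL}=2\pi ir_j$. Substitution in Eq.~(\ref{Cint}) leads to
\begin{subequations}\label{strong}
\begin{align}
C_j&=(-1)^{(j+1)/2}\,\frac{2\pi(j+1)}{j^2}\,r_j\left(\frac{4\pi}{\gamma}\right)^{j}+O(\gamma^{-j-1}),&& j\text{ odd},\\
C_j&=(-1)^{j/2}\,\pi(j+2)\left(\frac{r_{j+1}}{j+1}-\frac{r_j}{2j}\right)\left(\frac{4\pi}{\gamma}\right)^{j+1}+O(\gamma^{-j-2}),&& j\text{ even}.
\end{align}
\end{subequations}
This proves the conjecture $C_j=O(\gamma^{-j})$ of Ref.~\cite{Rdisp} and strengthens it for even $j$.

For odd $j$ the exponent is sharp. Collapsing the contour onto $[-1,1]$ and putting $z=1-2y$, we get
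\begin{align}
r_j=-\frac2\pi\left(\frac2e\right)^j\int_0^1dy\,w(y)\sin\pi jy,\qquad w(y)=\left[y^y(1-y)^{1-y}\right]^j .
\end{align}
The integral equals $[2+\int_0^1dy\,w'(y)\cos\pi jy]/\pi j$. It is positive because $\int_0^1dy\,|w'|=2(1-2^{-j})<2$. Thus $r_j<0$ for all odd $j$.

The first five values of $r_j$ are $-\frac16$, $-\frac2{45}$, $-\frac1{40}$, $-\frac{32}{2835}$, and $-\frac{65}{9072}$. They give
\begin{align}
C_1\simeq\frac{8\pi^2}{3\gamma},\quad
C_2\simeq-\frac{32\pi^4}{45\gamma^3},\quad
C_3\simeq-\frac{64\pi^4}{45\gamma^3},\quad
C_4\simeq-\frac{128\pi^6}{945\gamma^5},\quad
C_5\simeq\frac{3328\pi^6}{945\gamma^5}.
\end{align}
The first three agree with Ref.~\cite{Rdisp}, and the last two have the order of magnitude reported there.

\section{Polaron excitation spectrum at arbitrary interaction}\label{sec:elliptic}

The series (\ref{sine}) fails at $\gamma<\gamma_c$ because a disk centered at $s=0$ reaches the singularities before it covers the interval $[0,1]$. We therefore change the variable so that the whole strip $|\im p|<\kappa$ becomes a disk. Conformal mapping is a standard way to sum a series \cite{Caliceti}, and the map needed here is a variant of the classical map of an ellipse onto a disk \cite{Nehari}. It can be applied because $\kappa$ is now known.

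Let $K$ and $K'$ be the complete elliptic integrals of modulus $\chi\in(0,1)$, where $\chi$ is fixed by
\begin{align}\label{nome}
\frac{K'}{K}=\frac{2\kappa}{\pi n}.
\end{align}
Equivalently, the nome is $e^{-2\kappa/n}$. Define
\begin{align}
\tau(p)=\chi\sn^2\left(\frac{Kp}{\pi n},\chi\right).
\end{align}
We use the standard properties of $\sn$ \cite{WW}. The function $\tau(p)$ is even and elliptic of order two, with the periods $2\pi n$ and $4i\kappa$. It takes equal values exactly at the points $\pm p$ modulo the periods. Its poles lie at $2i\kappa$ modulo the periods, and $\tau(p+2i\kappa)=1/\tau(p)$.

The last relation and reality imply $|\tau|=1$ on the lines $\im p=\pm\kappa$. By the maximum principle, $|\tau|<1$ for $|\im p|<\kappa$, and hence $|\tau|>1$ for $\kappa<\im p<3\kappa$. Thus $\tau$ maps the strip $|\im p|<\kappa$ onto the unit disk and identifies only the points $\pm p$ modulo $2\pi n$.

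Since $\E(p)$ is analytic in the strip, even, and periodic, it is an analytic function of $\tau$ in the unit disk. Real momenta correspond to $0\le\tau\le\chi<1$. We arrive at our main result. For every $\gamma>0$ and every real $p$,
\begin{align}\label{elliptic}
\E(p)=\frac{n^2}{2}\sum_{j=1}^\infty D_j(\gamma)\,\sn^{2j}\left(\frac{Kp}{\pi n},\chi\right).
\end{align}
The argument that led to Eq.~(\ref{Cj}) gives the coefficients in closed form,
\begin{align}\label{Dj}
D_j=\frac1{2j}\Res_{\varphi=0}\frac{Y'(\varphi)}{\sn^{2j}(\omega X(\varphi),\chi)},\qquad \omega=\frac{2K}{\pi},
\end{align}
with $X$ and $Y$ from Eqs.~(\ref{XY}). Besides $\chi$, only the moments $e_2,\dots,e_{2j}$ and their first derivatives enter $D_j$. In terms of the coefficients (\ref{C12}),
\begin{align}
D_1=\frac{C_1}{\omega^2},\qquad D_2=\frac{3C_2-C_1}{3\omega^4}+\frac{(1+\chi^2)C_1}{3\omega^2}.
\end{align}

The truncation error is also explicit. By Eq.~(\ref{ImE}), $|\im\E|\le v\kappa$ in the unit disk. Equation (\ref{Cara}) then gives
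\begin{align}\label{error}
|D_j|\le\frac{8v\kappa}{\pi n^2}\,\chi^j,\qquad
\left|\E(p)-\frac{n^2}{2}\sum_{j=1}^{N}D_j\sn^{2j}\left(\frac{Kp}{\pi n},\chi\right)\right|\le\frac{4v\kappa}{\pi}\,\frac{\tau(p)^{N+1}}{1-\tau(p)}
\end{align}
for all real $p$. The rate is exact, $\limsup_j|D_j|^{1/j}=\chi$, because the singular point $\tau(p_*)$ lies on the unit circle.

The exact value of $\kappa$ is needed only for the best rate. Equations (\ref{elliptic})--(\ref{error}) remain true if $\kappa$ is replaced throughout by any smaller positive number. At strong interaction $\chi\simeq4e^{-\kappa/n}\simeq8\pi/e\gamma$ tends to zero, so $\omega\to1$ and $\sn\to\sin$. The ansatz (\ref{sine}) is thus the strong-interaction limit of Eq.~(\ref{elliptic}).

\section{Discussion}\label{sec:disc}

The singularity $p_*$ has a physical interpretation. On the real axis the polaron never reaches the sound velocity. It does so at the complex momentum $p_*$, which can be regarded as the Landau critical momentum displaced from the real axis by the interaction. At weak interaction $p_*\simeq n\sqrt\gamma\simeq v$ approaches the real axis. This is the momentum at which the quadratic dispersion was found in Ref.~\cite{Rdisp} to cross over to the solitonic one. Equation (\ref{Macl}) extends this scale to all $\gamma$, as the exact limit of validity of the low-momentum expansion. At strong interaction, $p_*$ moves away from the real axis as $n\ln\gamma$. The resulting radius $R\propto\gamma$ explains why a few terms of Eq.~(\ref{sine}) suffice there.

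The series (\ref{elliptic}) converges at every interaction, but for $\gamma\to0$ its modulus tends to one and the convergence near $p=\pi n$ becomes slow. In that regime one may use the Fourier series $\E(p)=\sum_{j\ge1}a_j[1-\cos(jp/n)]$ instead. Projecting $\im\E(x+iy)$ on $\sin(jx/n)$, using Eq.~(\ref{ImE}), and letting $y\to\kappa$, we find
\begin{align}
|a_j|\le\frac{4v\kappa}{\pi\sinh(j\kappa/n)} .
\end{align}
The exponent $\kappa/n$ cannot be improved, because of the singularity (\ref{sing}). Unlike $D_j$, the coefficients $a_j$ are not given by a finite formula in the moments here.

Both series converge uniformly in a complex neighborhood of the real axis. They can therefore be differentiated term by term to obtain the polaron velocity, which enters the edge exponents of the response functions \cite{KG,ZCG}. We have not determined $\gamma_c$ beyond the bounds (\ref{gc}), nor whether the leading coefficient in Eqs.~(\ref{strong}) is nonzero for every even $j>4$.

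\appendix

\section{Positivity of $g$}\label{app:pos}

Here we prove Eq.~(\ref{gpos}) by varying the length of the interval. Let $f_\ell$ and $h_\ell$ solve $f-\hat\Kc f=1$ and $h-\hat\Kc h=x$ on $[0,\ell]$, and let $G_\ell>0$ be the resolvent kernel on that interval. Note that $f_\ell\ge1$. Define
\begin{align}
\beta(\ell)=\frac{h_\ell(\ell)}{f_\ell(\ell)},\qquad g_\ell(x)=\beta(\ell)f_\ell(x)-h_\ell(x).
\end{align}
For $\ell=2Q$ and $x=k+Q$ we have $f_\ell=2\pi\rho$ and $h_\ell=\sigma+2\pi Q\rho$. Hence $\beta=v+Q$ and $g_\ell=g$.

Differentiation of the integral equations gives $\partial_\ell f_\ell(x)=G_\ell(x,\ell)f_\ell(\ell)$ and $\partial_\ell h_\ell(x)=G_\ell(x,\ell)h_\ell(\ell)$. Integrating the derivative of $\beta(\ell)f_{y}(x)-h_{y}(x)$ with respect to $y$ from $x$ to $\ell$, we obtain
\begin{align}\label{embed}
g_\ell(x)=f_x(x)\left[\beta(\ell)-\beta(x)\right]+\int_x^\ell dy\,G_y(x,y)f_y(y)\left[\beta(\ell)-\beta(y)\right].
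\end{align}
It is therefore enough to show that $\beta'>0$.

The function $\beta$ is smooth, and $\beta(\ell)=\ell+O(\ell^2)$ at small $\ell$. Suppose that $\beta'$ has a first zero at some $\ell>0$. Then $\beta$ increases on $[0,\ell]$, and Eq.~(\ref{embed}) gives $g_\ell\ge0$. The same equation gives $g_\ell'(\ell)=-f_\ell(\ell)\beta'(\ell)=0$. On the other hand, differentiating $g_\ell-\hat\Kc g_\ell=\beta(\ell)-x$ at $x=\ell$, we find
\begin{align}
g_\ell'(\ell)=-1+\int_0^\ell dx\,\Kc'(\ell-x)\,g_\ell(x)\le-1,
\end{align}
because $\Kc'<0$ at positive arguments. This is a contradiction. Hence $\beta'>0$ everywhere, and Eq.~(\ref{embed}) yields $g_\ell(x)>0$ for $0\le x<\ell$.

\section{Bounds on the critical interaction}\label{app:gc}

Let $\lambda=c/Q$ and $f(x)=2\pi\rho(Qx)$, and let angular brackets denote the average over $-1\le x\le1$. The function $\hat\Kc1$ lies between $\alpha_-/\pi$ and $\alpha_+/\pi$, where $\alpha_-=\arctan(2/\lambda)$ and $\alpha_+=2\arctan(1/\lambda)$. Evaluating $f=1+\hat\Kc f$ at the minimum and at the maximum of $f$, we get $\pi/(\pi-\alpha_-)\le f\le\pi/(\pi-\alpha_+)$. Since $n=Q\langle f\rangle/\pi$, it follows that
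\begin{align}\label{Qb}
\pi-\alpha_+\le\frac Qn\le\pi-\alpha_-,\qquad
\left|\frac{f}{\langle f\rangle}-1\right|\le\delta\equiv\frac{\alpha_+-\alpha_-}{\pi-\alpha_+}.
\end{align}

Next, $\kappa/n=\langle fh\rangle/\langle f\rangle$ with $h(x)=\frac12\ln[1+\lambda^2/(1-x)^2]$. The minimum and the mean of $h$ are
\begin{align}
h(-1)=\frac12\ln\left(1+\frac{\lambda^2}{4}\right),\qquad
\langle h\rangle=h(-1)+\frac\lambda2\arctan\frac2\lambda<h(-1)+1 .
\end{align}
Writing $\kappa/n-\langle h\rangle=\langle(f/\langle f\rangle-1)(h-h(-1))\rangle$, we obtain
\begin{align}\label{kb}
\left|\frac\kappa n-\langle h\rangle\right|<\delta .
\end{align}

We insert two values of $\lambda$ in the elementary bounds (\ref{Qb}) and (\ref{kb}), and use $2R=\cosh(\kappa/n)-\cos(Q/2n)$ and $\gamma=\lambda Q/n$:
\[
\begin{array}{c|c|c|c|c|c|c}
\lambda&Q/n&\langle h\rangle&\delta&\kappa/n&2R&\gamma\\ \hline
2.9&(2.477,\,2.538)&1.44154&0.02437&<1.466&<2.282-0.297<2&>7.18\\
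3.1&(2.517,\,2.569)&1.50035&0.02031&>1.480&>2.310-0.308>2&<7.97
\end{array}
\]
Thus $R<1$ at some $\gamma>7.18$ and $R>1$ at some $\gamma<7.97$. Since $R(\gamma)$ is increasing, Eq.~(\ref{gc}) follows.

\end{document}
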